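\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{deff}{Definition}[section]
\newtheorem{lemma}[deff]{Lemma}
\newtheorem{theorem}[deff]{Theorem}
\newtheorem{proposition}[deff]{Proposition}
\newtheorem{corollary}[deff]{Corollary}
\newtheorem{fact}[deff]{Fact}
\newtheorem{claim}[deff]{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\GL}{\mathrm{GL}}

\title{The growth of a linear semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The growth function of a finitely generated semigroup $S$ of $d\times d$ matrices over a field counts the products of at most $n$ generators. We prove that this growth is exponential precisely when $S$ contains a free subsemigroup of rank two. This was conjectured by Ced\'o and Okni\'nski, who settled the case $d\leq4$. In the absence of such a subsemigroup the growth is at most $\exp(Cn/\log\cdots\log n)$, where the number of logarithms depends only on $d$. Examples show that this number must increase with $d$.

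We also find a gap at the other end of the scale: the growth of $S$ is either polynomial or at least $\exp(n^\beta)$ for some $\beta>0$.
\end{abstract}

\section{Introduction}

By the theorems of Milnor \cite{M}, Wolf \cite{W} and Tits \cite{T}, a finitely generated linear group has polynomial or exponential growth. Okni\'nski and Salwa \cite{OS} extended this to semigroups of invertible matrices. Singular matrices change the picture. Okni\'nski \cite{O1} found that the semigroup generated by
$$
\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\1&0\end{pmatrix}
$$
has intermediate growth, and Lavrik-M\"annlin \cite{LM} showed that this growth is of type $\exp\sqrt{n/\log n}$. Further examples appear in \cite{CO,N}.

\medskip
Let $K$ be a field and let $S\subseteq M_d(K)$ be the semigroup generated by a finite set $A$. For $s\in S^1=S\cup\{1\}$ let $\ell(s)$ be the least number of factors from $A$ with product $s$, where $\ell(1)=0$. The \emph{growth function} of $S$ is
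$$
\gamma_S(n)=|\{s\in S^1:\ell(s)\leq n\}|.
$$

\begin{deff}
The growth of $S$ is \emph{polynomial} if $\gamma_S$ is bounded by a polynomial, \emph{subexponential} if $\log\gamma_S(n)=o(n)$, and \emph{exponential} otherwise. A \emph{free pair} is a pair of elements which freely generate a free subsemigroup.
\end{deff}

A free pair forces exponential growth. The \emph{growth alternative conjecture} of Ced\'o and Okni\'nski \cite{CO} asserts the converse for finitely generated linear semigroups. An equivalent form, recorded there, is that $S$ has subexponential growth if and only if it satisfies a non-trivial identity. They proved the conjecture for $d\leq4$, together with partial results in higher degree, and we know of no later progress. We prove it in every degree and over every field. To state the bound, put $L_1(x)=1+\log x$ and $L_{\kappa+1}(x)=L_1(L_\kappa(x))$ for $x\geq1$.

\bigskip
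\noindent{\bf Alternative Theorem.} {\em If $S$ has no free pair, then there is $C>0$ such that $\gamma_S(n)\leq\exp(Cn/L_\kappa(n))$ for all $n\geq1$, where $\kappa=1+d(d+1)/2$.}
\bigskip

Iterated logarithms cannot be avoided here: Theorem \ref{examples} shows that no $\kappa<d-2$ works in degree $d$.

Polynomial growth was studied by Okni\'nski \cite{O2}, who gave a necessary condition and a stronger sufficient one in terms of the cancellative subsemigroups of $S$. Our second result shows that it is separated from all other types of growth. It is a counterpart, for matrix semigroups, of the weak form of Grigorchuk's Gap Conjecture for groups \cite{G}.

\bigskip
\noindent{\bf Gap Theorem.} {\em If the growth of $S$ is not polynomial, then there is $\beta>0$ such that $\gamma_S(n)\geq\exp(n^\beta)$ for all large $n$.}
\bigskip

The two results combine as follows.

\bigskip
\noindent{\bf Main Theorem.} {\em A finitely generated semigroup $S\subseteq M_d(K)$ satisfies exactly one of these conditions:
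\begin{itemize}
\item[(a)] $S$ has polynomial growth;
\item[(b)] $\exp(n^\beta)\leq\gamma_S(n)\leq\exp(Cn/L_{1+d(d+1)/2}(n))$ for some $\beta,C>0$ and all large $n$;
\item[(c)] $S$ has a free pair, and so exponential growth.
\end{itemize}}
\bigskip

These results have an analogue in the work of Dikranjan and Giordano Bruno \cite{DG} on the Pinsker subgroup. They prove that the trajectories $F+\phi(F)+\ldots+\phi^{n-1}(F)$ of one endomorphism $\phi$ of an abelian group grow polynomially or exponentially. Their argument has two steps. First, zero entropy and Kronecker's theorem force a power of $\phi$ to be unipotent on the relevant subgroups. Second, the binomial expansion of a unipotent map describes a trajectory by boundedly many small integers. Kronecker's theorem and a binomial expansion also appear in our treatment of products of non-commuting, possibly singular matrices.

Our expansion involves binomial coefficients of words. Products of matrices of a fixed rank are controlled by finitely many virtually nilpotent groups (Section \ref{loops-sec}), but these groups come with \emph{infinitely} many weighted generators. The new counting argument of Section \ref{words-sec} deals with this, and the Alternative Theorem follows in Section \ref{sub-sec}. Kronecker's theorem is used for the Gap Theorem. In Section \ref{exp-sec} it produces many independent values of an exponential polynomial. In Section \ref{pol-sec} we deduce that under slow growth no such exponential polynomial can arise, and the binomial expansion then gives a polynomial bound.

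Our exponent $\beta$ depends on $S$. We do not know whether $\exp(c\sqrt{n/\log n})$ is always a lower bound in case (b).

\subsubsection*{Notation and terminology}

We replace $K$ by the field generated by the entries of the matrices in $A$, and write $\Omega$ for its algebraic closure. Matrices act on the right on $V=\Omega^d$, so maps are composed from left to right. Topological terms refer to the Zariski topology. The letters $C,c'$ denote positive constants which may change from line to line.

The functions $L_\kappa$ are increasing. They satisfy $1\leq L_{\kappa+1}(x)\leq L_\kappa(x)\leq\min\{x,2\sqrt x\}$ and $L_\kappa(tx)\leq tL_\kappa(x)$ for $t\geq1$. For $\kappa\geq1$, a function $f$ on $\N_+$ has \emph{level} $\kappa$ if $f(n)\leq\exp(Cn/L_\kappa(n))$ for some $C$ and all $n$. Polynomials have level $1$, and level $\kappa$ implies level $\kappa+1$. Having level $\kappa$ is preserved by sums, by products and by the substitution $n\mapsto3n$.

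\section{Background on linear groups}

We start with the two results that provide nilpotency and roots of unity.

\begin{theorem}[Okni\'nski--Salwa]\label{OS}\emph{\cite{OS}, see also \cite{O3}.}
Let $\Sigma$ be a subsemigroup of $\GL_r(K')$, where $K'$ is a finitely generated field. If $\Sigma$ has no free pair, then the group generated by $\Sigma$ is virtually nilpotent.
\end{theorem}

\begin{theorem}[Kronecker]\label{Kr}
If a non-zero element $\alpha$ of a global field is not a root of unity, then $|\alpha|_v>1$ for some place $v$.
\end{theorem}

\begin{deff}
A closed connected group $H$ of upper triangular matrices over $\Omega$ is \emph{split} if the diagonal part $\delta(h)$ of every $h\in H$ lies in the centre of $H$.
\end{deff}

For a split group we write $h=\delta(h)(1+\nu(h))$, with $\nu(h)$ strictly upper triangular. This is the Jordan decomposition of $h$. We have $H=T\times U$, where $T=\delta(H)$ is a torus and $U$ is the group of unitriangular elements of $H$. The characters of $T$ are Laurent monomials in the diagonal entries, and we regard them as functions on $H$. The following facts are standard (see \cite{B}, in particular \S10.6, and \cite{R}).

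\begin{fact}\label{groups}
\begin{itemize}
\item[(a)] The closure of a subsemigroup of $\GL_r(\Omega)$ is a group.
\item[(b)] If $\Gamma\leq\GL_r(\Omega)$ is virtually nilpotent, then the identity component of its closure is split in a suitable basis.
\item[(c)] A regular function on a split group is a finite sum $\sum_\chi\chi f_\chi$ over the characters $\chi$ of $T$, where each $f_\chi(h)$ is a polynomial in the entries of $\nu(h)$. A regular function without zeros is a constant multiple of a character.
\end{itemize}
\end{fact}

For words $u,v$ over an alphabet $X$, let $\binom vu$ be the number of occurrences of $u$ as a scattered subword of $v$. Following \cite{RS}, we write $v\sim_cv'$ if $\binom vu=\binom{v'}u$ for all $u$ of length at most $c$. This relation is compatible with concatenation, because $\binom{vv'}u=\sum_{u=u'u''}\binom v{u'}\binom{v'}{u''}$.

\begin{claim}\label{binomial}
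Let $H\leq\GL_r(\Omega)$ be split, and extend a map $g:X\to H$ multiplicatively to words. Then
$$
\delta(g(v))=\prod_{x\in X}\delta(g(x))^{\binom vx},\qquad
\nu(g(v))=\sum_{i=1}^{r-1}\ \sum_{x_1,\ldots,x_i\in X}\binom v{x_1\cdots x_i}\nu(g(x_1))\cdots\nu(g(x_i)).
$$
In particular, $g(v)$ depends only on the $\sim_r$-class of $v$.
\end{claim}
\begin{proof}
The diagonal parts are central. Expand the product of the factors $1+\nu(g(x))$, and note that a product of $r$ strictly upper triangular matrices is zero.
\end{proof}

For a one-letter alphabet this is the expansion used in \cite{DG}.

We also need Schreier's rewriting. Let $H$ be a normal subgroup of finite index in a group, and let $R\ni1$ be a transversal. If $\rho_i\in R$ represents the coset of $g_1\cdots g_i$ and $\rho_0=1$, then
\begin{equation}\label{rewrite}
g_1\cdots g_m=h_1\cdots h_m\,\rho_m,\qquad\text{where }h_i=\rho_{i-1}g_i\rho_i^{-1}\in H.
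\end{equation}

\section{Binomial coefficients of weighted words}\label{words-sec}

A \emph{weighted alphabet} is a set $X$ with a map $w:X\to\N_+$ such that $a(k)=|\{x\in X:w(x)\leq k\}|$ is finite for every $k$. It has \emph{level} $\kappa$ if the function $a$ does. The weight of a word is the sum of the weights of its letters. Let $b_c(n)$ be the number of $\sim_c$-classes of words of weight at most $n$.

Words made of heavy letters are few, even without identifications.

\begin{lemma}\label{heavy}
If $X$ has level $\kappa$, then there is $C$ with the following property. For all $n,k\in\N_+$, at most $2\exp(Cn/L_\kappa(k))$ words of weight at most $n$ have all their letters of weight greater than $k$.
\end{lemma}
\begin{proof}
Let $a(t)\leq\exp(C_0t/L_\kappa(t))$ for all $t$. Put $\theta=(C_0+4)/L_\kappa(k)$ and $\eta=4/L_\kappa(k)\geq2/\sqrt k$. Then
$$
\sum_{w(x)>k}e^{-\theta w(x)}\leq\sum_{t>k}e^{-\eta t}\leq\frac{e^{-\eta k}}\eta\leq\frac{\sqrt k}2e^{-2\sqrt k}\leq\frac12.
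$$
So the sum of $e^{-\theta w(v)}$ over all words $v$ in these letters is at most $2$. Each word of weight at most $n$ contributes at least $e^{-\theta n}$.
\end{proof}

Light letters alone are also easy to count, since they have few binomial coefficients. The letters of intermediate weight are the difficulty. The next proof removes them, using the fact that a word of length $c$ cannot meet $c+1$ disjoint sets of letters. The same observation places Brunnian words deep in the lower central series of a free group.

\begin{proposition}\label{count}
If $X$ has level $\kappa$ and $c\in\N_+$, then $b_c$ has level $\kappa+c$.
\end{proposition}
\begin{proof}
Choose $C_0\geq1$ with $a(k)\leq e^{C_0k}$ for all $k$. We may assume that $n$ is large. Put
$$
k_{c+1}=n,\qquad k_j=\left\lfloor\frac{\log k_{j+1}}{2cC_0}\right\rfloor\quad(j=c,\ldots,1),\qquad k_0=0.
$$
Then $k_0<k_1<\ldots<k_{c+1}$, and
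\begin{equation}\label{thresholds}
a(k_j)^c\leq\sqrt{k_{j+1}}\quad(0\leq j\leq c),\qquad k_1\geq c'L_c(n).
\end{equation}
For $0\leq j\leq c$, let $\pi_j(v)$ be obtained from $v$ by deleting all letters $x$ with $k_j<w(x)\leq k_{j+1}$. A word $u$ of length at most $c$ contains no letter from one of these $c+1$ ranges, and for the corresponding $j$ we have $\binom vu=\binom{\pi_j(v)}u$. Hence \emph{the class of $v$ is determined by the classes of $\pi_0(v),\ldots,\pi_c(v)$}.

\smallskip
Fix $j$ and put $k=k_{j+1}$. We count the classes of $\pi_j(v)$ for $w(v)\leq n$. Write
$$
\pi_j(v)=z_0y_1z_1\cdots y_mz_m,
$$
where the $y_i$ are letters of weight greater than $k$, and the $z_i$ are words in the letters of weight at most $k_j$. The class of $\pi_j(v)$ is determined by the word $y_1\cdots y_m$ and the classes of the $z_i$. The word $y_1\cdots y_m$ is counted by Lemma \ref{heavy}.

Let $M=\lfloor n/k\rfloor+1$, so that $m<M\leq2n/k$ and $n/M<k$. Adding empty words, we obtain a list $z_0,\ldots,z_{M-1}$, with weights $t_0,\ldots,t_{M-1}$ of sum at most $n$. There are at most $\binom{n+M}M\leq(e(k+1))^M$ choices of these weights. By \eqref{thresholds}, the class of $z_i$ is determined by at most $c\sqrt k$ binomial coefficients, each lying between $0$ and $t_i^c$. So, for given weights, the number of lists of classes is at most
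$$
\prod_{i<M}(t_i+1)^{c^2\sqrt k}\leq(k+1)^{Mc^2\sqrt k},
$$
by the inequality between the arithmetic and geometric means. The logarithm of the number of classes of $\pi_j(v)$ is therefore at most
$$
C\frac n{L_\kappa(k)}+C\frac{nL_1(k)}{\sqrt k}\leq C\frac n{L_\kappa(k_1)}.
$$
By \eqref{thresholds} we have $L_{\kappa+c}(n)=L_\kappa(L_c(n))\leq CL_\kappa(k_1)$. Summing over $j$ gives the result.
\end{proof}

\begin{corollary}\label{nilpotent}
Let $X$ have level $\kappa$, let $\Gamma\leq\GL_r(\Omega)$ be virtually nilpotent, and let $g:X\to\Gamma$ be any map. Then the number of elements $g(v)$ with $w(v)\leq n$ has level $\kappa+r$.
\end{corollary}
\begin{proof}
Let $H$ be the identity component of the closure of $\Gamma$, and let $R$ be a transversal. Give $(\rho,x)\in R\times X$ the weight $w(x)$. This alphabet has level $\kappa$. By \eqref{rewrite}, $g(v)=g'(v')\rho$, where $\rho\in R$, the word $v'$ over $R\times X$ has the same weight as $v$, and $g':R\times X\to H$ is a fixed map. Now apply Fact \ref{groups}(b), Claim \ref{binomial} and Proposition \ref{count}.
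\end{proof}

\section{Loops}\label{loops-sec}

We now describe the elements of $S$ of a given rank in terms of those of higher rank. The ideas belong to Okni\'nski's structure theory of linear semigroups \cite{O3}, and a similar graph is used in \cite{HOPW}. We give proofs because we need to keep track of lengths.

For $1\leq r\leq d+1$, let $B_r$ consist of $1$ and the elements of $S$ of rank at least $r$. Put $B_r(n)=\{s\in B_r:\ell(s)\leq n\}$. For the rest of this section fix $r$ with $1\leq r\leq d$.

\begin{deff}
A \emph{letter} is a matrix of rank $r$ of the form $zaz'$, with $a\in A$ and $z,z'\in B_{r+1}$. Its \emph{weight} is the least value of $\ell(z)+1+\ell(z')$ over such expressions. The set of letters of weight at most $n$ is $E(n)$.
\end{deff}

Thus
\begin{equation}\label{E}
E(n)\subseteq B_{r+1}(n)\,A\,B_{r+1}(n).
\end{equation}

\begin{claim}\label{letters}
Every $s\in S$ of rank $r$ is a product of letters. If $s\neq1$, their total weight can be taken to be at most $\ell(s)$.
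\end{claim}
\begin{proof}
Take a shortest non-empty word over $A$ with product $s$. All its factors have rank at least $r$. Cut off the shortest non-empty prefix of rank $r$, and repeat as long as possible. Each piece has the form $za$ with $z\in B_{r+1}$. The remainder lies in $B_{r+1}$, and we attach it to the last piece.
\end{proof}

For $r$-dimensional subspaces $W,W'$ of $V$, write $W\to W'$ if $Ws=W'$ for some $s\in S$ of rank $r$. This relation is transitive. If $s\in S$ has rank $r$ and is injective on $W$, then $W\to Vs$. Among the subspaces with $W\to W$, the condition $W\to W'\to W$ is an equivalence relation. We call its equivalence classes the \emph{components}.

The next claim is the exterior algebra argument familiar from the skew form of Bollob\'as's inequality.

\begin{claim}\label{skew}
Let $W_1,\ldots,W_m$ be $r$-dimensional subspaces of $V$ and let $s_1,\ldots,s_m\in M_d(\Omega)$. Suppose that $s_i$ is injective on $W_i$ but not on $W_j$ for $j>i$. Then $m\leq\binom dr$.
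\end{claim}
\begin{proof}
Let $\omega_i$ span $\Lambda^rW_i$. The map $\Lambda^rs_i$ kills $\omega_j$ for $j>i$ but does not kill $\omega_i$. So the vectors $\omega_i\in\Lambda^rV$ are linearly independent.
\end{proof}

For a component $\CC$, a \emph{$\CC$-product} is a non-empty product of letters $u_1\cdots u_m$ such that, for some $W\in\CC$, all the subspaces $Wu_1\cdots u_i$ lie in $\CC$. Its weight is the total weight of the $u_i$.

\begin{lemma}\label{decomposition}
\begin{itemize}
\item[(a)] There are at most $\binom dr$ components.
\item[(b)] Every $s\in B_r(n)\setminus B_{r+1}$ is a product of at most $4\binom dr+2$ factors. Each of them has weight at most $n$, and is a letter or a $\CC$-product for some component $\CC$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take representatives $W_1,\ldots,W_m$ of distinct components, ordered so that $W_j\to W_i$ fails for $j>i$. Choose $s_i\in S$ of rank $r$ with $W_is_i=W_i$, and apply Claim \ref{skew}.

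\smallskip
(b) Write $s=u_1\cdots u_m$ as in Claim \ref{letters} and put $W_i=Vu_i$. Since $u_iu_{i+1}$ has rank $r$, we have $W_iu_{i+1}=W_{i+1}$. Divide $\{1,\ldots,m\}$ into consecutive intervals $[i_1,j_1],\ldots,[i_t,j_t]$, taking for $j_k$ the largest $j\geq i_k$ such that $j=i_k$ or $W_j\to W_{i_k}$. If $j_k>i_k$, then $W_{i_k},\ldots,W_{j_k}$ lie in one component $\CC$, so $u_{i_k+1}\cdots u_{j_k}$ is a $\CC$-product. Thus each interval gives at most two factors.

For $k\geq2$, the letter $u_{i_k}$ is injective on $W_{j_{k-1}}$. It is not injective on $W_j$ for $j>j_k$, by the choice of $j_k$. Claim \ref{skew}, applied to the pairs $(W_{j_{k-1}},u_{i_k})$ with $k$ even, gives $t\leq2\binom dr+1$.
\end{proof}

Fix a component $\CC$ and $W_0\in\CC$. A \emph{loop} is an element $s\in S$ of rank $r$ with $W_0s=W_0$. Its restriction to $W_0$ is denoted by $[s]$. These restrictions form a subsemigroup $\Sigma$ of $\GL(W_0)$. Let $\Gamma$ be the group generated by $\Sigma$.

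\begin{lemma}\label{holonomy}
If $S$ has no free pair, then $\Gamma$ is virtually nilpotent.
\end{lemma}
\begin{proof}
In any basis of $W_0$, the matrices of $\Sigma$ have their entries in a finitely generated field. If $[s],[s']$ is a free pair, then so is $s,s'$. Hence Theorem \ref{OS} applies.
\end{proof}

Choose a finite set $P\subseteq S^1$ containing $1$ such that the maps $\Lambda^rp$ with $p\in P$ span the same space as all $\Lambda^rs$ with $s\in S^1$. In the same way, choose a finite set $Q$ among the elements of $S$ with image $W_0$, whose exterior powers span the same space as those of all such elements. Some $q_0\in Q$ is a loop, since $W_0\to W_0$.

A \emph{short loop} is a loop of the form $puq$ or $puu'q$, where $p\in P$, $q\in Q$ and $u,u'$ are letters. Its weight is the least total weight of the letters in such an expression. Let $\Gamma(n)$ be the set of products $[s_1]^{\pm1}\cdots[s_m]^{\pm1}$, where the $s_i$ are short loops of total weight at most $n$.

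\begin{proposition}\label{product}
\begin{itemize}
\item[(a)] Every $\CC$-product of weight at most $n$ can be written as a composite $V\to W_0\to W_0\to V$ of the form $(uq)\,g\,(pu')$, with $u,u'\in E(n)$, $q\in Q$, $p\in P$ and $g\in\Gamma(3n)$.
\item[(b)] $\Gamma=\bigcup_n\Gamma(n)$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Let $u_1\cdots u_m$ be a $\CC$-product, starting at $W\in\CC$. For each $i$ there are $s,s'\in S$, with $Vs'=W_0$, such that $su_is'$ is a loop. So $\Lambda^rs\,\Lambda^ru_i\,\Lambda^rs'$ does not kill $\Lambda^rW_0$. By bilinearity there are $p_i\in P$ and $q_i\in Q$ such that $p_iu_iq_i$ is a loop. If $W=W_0$, we may take $p_1=1$.

The maps $p_iu_i:W_0\to Vu_i$ and $q_i:Vu_i\to W_0$ are isomorphisms. Hence $q_i[p_iu_iq_i]^{-1}p_iu_i$ is the identity of $Vu_i$, and $p_iu_iu_{i+1}q_{i+1}$ is a loop. Inserting this identity after each $u_i$ gives $u_1\cdots u_m=(u_1q_1)\,g\,(p_mu_m)$, where
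$$
g=[p_1u_1q_1]^{-1}\,[p_1u_1u_2q_2]\,[p_2u_2q_2]^{-1}\cdots[p_{m-1}u_{m-1}u_mq_m]\,[p_mu_mq_m]^{-1}\in\Gamma(3n).
$$

(b) The union is a subgroup $\Gamma_0$ of $\Gamma$. By Claim \ref{letters}, a loop $s$ is a $\CC$-product starting at $W_0$. With $p_1=1$, the formula above gives $[s][q_0]=[u_1q_1]\,g\,[p_mu_mq_0]\in\Gamma_0$. The same holds for the loop $s^2$. Therefore $[s]=([s^2][q_0])([s][q_0])^{-1}\in\Gamma_0$.
\end{proof}

\section{The subexponential growth}\label{sub-sec}

We can now settle the conjecture of Ced\'o and Okni\'nski.

\begin{proof}[Proof of the Alternative Theorem]
Suppose that $|B_{r+1}(n)|$ has level $\kappa$. We show that $|B_r(n)|$ has level $\kappa+r$.

By \eqref{E}, $|E(n)|$ has level $\kappa$. Fix a component $\CC$. There are at most $|P||Q|(|E(k)|+|E(k)|^2)$ short loops of weight at most $k$. So the short loops and their formal inverses form a weighted alphabet of level $\kappa$. By Lemma \ref{holonomy} and Corollary \ref{nilpotent}, $|\Gamma(n)|$ has level $\kappa+r$. By Proposition \ref{product}(a), so does the number of $\CC$-products of weight at most $n$. Lemma \ref{decomposition} now shows that $|B_r(n)|$ has level $\kappa+r$.

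The induction starts from $B_{d+1}=\{1\}$, with level $1$. Hence $\gamma_S(n)\leq|B_1(n)|+1$ has level $1+d(d+1)/2$.
\end{proof}

\section{Values of exponential polynomials}\label{exp-sec}

By an \emph{exponential polynomial} we mean a sequence
$$
u(k)=p_1(k)\alpha_1^k+\ldots+p_m(k)\alpha_m^k\qquad(m\geq1)
$$
with the following properties. The \emph{roots} $\alpha_i$ lie in $\Omega^*$, and no ratio $\alpha_i/\alpha_j$ with $i\neq j$ is a root of unity. The $p_i\in\Omega[x]$ are non-zero, and are constant if the characteristic is positive.

Part (a) below is a quantitative relative of P\'olya's theorem on the prime divisors of linear recurrences \cite{P}.

\begin{proposition}\label{values}
Let $u$ be an exponential polynomial. In each of the following cases there is $\beta>0$ such that, for all large $n$, some set $I\subseteq\{1,\ldots,2n\}$ with $|I|\geq n^\beta$ has the stated property.
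\begin{itemize}
\item[(a)] If $m\geq2$ or $\deg p_1\geq1$: the values $u(k)$, $k\in I$, are non-zero and multiplicatively independent.
\item[(b)] If some $\alpha_i$ is not a root of unity: the sums $\sum_{k\in I'}u(k)$, for $I'\subseteq I$, are pairwise distinct.
\end{itemize}
\end{proposition}
\begin{proof}
We divide the proof into five steps.

\smallskip
(1) \emph{Reduction to a global field.} Let $\mathcal A$ be the algebra generated over the prime field $\mathbb F$ by the $\alpha_i^{\pm1}$ and the coefficients of the $p_i$. Both conclusions lift along ring homomorphisms. So it suffices to map $\mathcal A$ to a global field in a way that preserves the hypotheses.

By Noether normalization, $\mathcal A$ is generated by finitely many elements, say $D$, as a module over a polynomial ring $\mathcal A_0=\mathbb F[t_1,\ldots,t_e]$. Let $F_0=\Q$ in characteristic zero and $F_0=\mathbb F(t)$ otherwise. Every homomorphism $\mathcal A_0\to F_0$ extends to a homomorphism $\mathcal A\to F$ with $[F:F_0]\leq D$. The roots of unity in all such fields $F$ have order dividing a fixed $M$.

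Let $b\neq0$ be the product of the non-zero coefficients of the $p_i$ and of the elements $\alpha^M-1$, where $\alpha$ runs over those $\alpha_i$ and $\alpha_i/\alpha_j$ which are not roots of unity. By integrality, $b$ divides some non-zero $b_0\in\mathcal A_0$. Any homomorphism $\mathcal A_0\to F_0$ that does not kill $b_0$ will do, and one exists because $F_0$ is infinite.

From now on $u$ is defined over a global field $F$, which we may assume to contain the zeros of $p_1$. Normalize the absolute values so that the triangle inequality and the product formula both hold. Let $Z$ be a finite set of places, containing the archimedean ones, outside which the $\alpha_i$ and the non-zero coefficients of the $p_i$ are units. Put $\mu_v=\max_i|\alpha_i|_v$ and $N=\sum_i(\deg p_i+1)$.

\smallskip
(2) \emph{An identity on cubes.} Fix $i$. Form a list $\lambda_1,\ldots,\lambda_{N-1}$ in which $\alpha_i$ occurs $\deg p_i$ times and every other $\alpha_j$ occurs $\deg p_j+1$ times. Let $\tau$ be the shift $(\tau u)(k)=u(k+1)$, and let $c_i$ be the leading coefficient of $p_i$. For $e_1,\ldots,e_{N-1}\in\N_+$ we have
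\begin{equation}\label{cube}
\Big(\prod_t(\tau^{e_t}-\lambda_t^{e_t})\,u\Big)(k)=c_i\,(\deg p_i)!\;\alpha_i^k\prod_{\lambda_t=\alpha_i}e_t\alpha_i^{e_t}\prod_{\lambda_t\neq\alpha_i}(\alpha_i^{e_t}-\lambda_t^{e_t})\neq0.
\end{equation}
Indeed, $\tau^e-\alpha^e$ sends $p(k)\alpha^k$ to $\alpha^e(p(k+e)-p(k))\alpha^k$. The left side of \eqref{cube} is a linear combination of the values of $u$ on the \emph{cube} $k+\{0,e_1\}+\ldots+\{0,e_{N-1}\}$. Its coefficients are signed products of the $\lambda_t^{e_t}$.

We use Szemer\'edi's cube lemma \cite{Sz}: a subset of an interval of $a$ integers which contains no cube of dimension $t\geq1$ has at most $4a^{1-2^{1-t}}$ elements. This follows by induction on $t$, since in a subset with $z\geq2$ elements some positive difference occurs at least $z^2/4a$ times.

\smallskip
(3) \emph{Proof of} (b). By Theorem \ref{Kr} there is a place $v$ with $\mu=\mu_v>1$. We have $|u(k)|_v\leq Ck^N\mu^k$ for $k\geq1$. Apply \eqref{cube} with $|\alpha_i|_v=\mu$ and all $e_t=1$. It shows that among any $N$ consecutive integers there is $k$ with $|u(k)|_v\geq c'\mu^k$.

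Put $a=\lfloor\sqrt n\rfloor$ and choose such an integer $k_j\in[ja,ja+N)$ for $1\leq j\leq a$. For large $n$ we get $|u(k_j)|_v>\sum_{i<j}|u(k_i)|_v$ for every $j$. So $I=\{k_1,\ldots,k_a\}$ is as required.

\smallskip
(4) \emph{Proof of} (a) \emph{for $m\geq2$.} Put $a=\lfloor n^{1/4}\rfloor$ and $J=\{n+1,\ldots,n+a\}$. Let $\Theta$ be the product of all $\alpha_i^e-\alpha_j^e$ with $i\neq j$ and $1\leq e\leq a$, multiplied by $N!\,a!$ in characteristic zero. For $v\notin Z$ put $\theta_v=-\log|\Theta|_v\geq0$. The product formula gives
$$
\sum_{v\notin Z}\theta_v=\sum_{v\in Z}\log|\Theta|_v\leq Ca^2.
$$
It also shows that $e^{-Ca}\leq|\alpha_i^e-\alpha_j^e|_v\leq e^{Ca}$ for $v\in Z$ and $e\leq a$. In characteristic zero the same bounds hold for $|e|_v$. Define
$$
J_v=\begin{cases}\{k\in J:-\log|u(k)|_v>N\theta_v\}&\text{if }v\notin Z,\\ \{k\in J:\log|u(k)|_v<n\log\mu_v-C_1a\}&\text{if }v\in Z.\end{cases}
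$$
If the constant $C_1$ is large enough, no $J_v$ contains a cube of dimension $N-1$. For $v\notin Z$, this is because the right side of \eqref{cube} has absolute value at least $|\Theta|_v^N$, while the coefficients on the left are units. For $v\in Z$, use \eqref{cube} with $|\alpha_i|_v=\mu_v$. Hence $|J_v|\leq4a^{1-\eta}$ for all $v$, where $\eta=2^{2-N}$.

For large $n$, the set $J'=J\setminus\bigcup_{v\in Z}J_v$ has at least $a/2$ elements, and $u$ does not vanish on it. By the product formula and Theorem \ref{Kr}, applied to $\alpha_2/\alpha_1$,
$$
h=\sum_{v\in Z}\log\mu_v=\sum_{v\in Z}\log\max_i|\alpha_i/\alpha_1|_v>0.
$$
So for $k\in J'$ and large $n$,
$$
\sum_{v\notin Z}-\log|u(k)|_v=\sum_{v\in Z}\log|u(k)|_v\geq hn-Ca>aN\sum_{v\notin Z}\theta_v.
$$
Choose $v(k)\notin Z$ with $-\log|u(k)|_{v(k)}>aN\theta_{v(k)}$.

Join distinct $k,l\in J'$ when $l\in J_{v(k)}$ or $k\in J_{v(l)}$. This graph has average degree at most $8a^{1-\eta}$. By Tur\'an's theorem it has an independent set $I$ with $|I|\geq a^\eta/18$. Consider the matrix $(-\log|u(l)|_{v(k)})_{k,l\in I}$. In row $k$, the diagonal entry exceeds $aN\theta_{v(k)}$, and the other entries lie between $0$ and $N\theta_{v(k)}$. The matrix is strictly diagonally dominant, hence invertible. So the $u(l)$ with $l\in I$ are multiplicatively independent.

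\smallskip
(5) \emph{Proof of} (a) \emph{for $m=1$.} Now $F$ is a number field. By the prime ideal theorem, at least $c'n/\log n$ prime ideals outside $Z$ have as their norm a prime number in $(n/2,n]$. Since $p_1$ has a zero in $F$, each of them divides $p_1(k)$ for at least one integer $k\in(n,2n]$. Each does so for at most $2\deg p_1$ such integers. For large $n$, each of these values $p_1(k)$ is non-zero, and by the product formula it is divisible by a bounded number of our primes.

So at least $c'n/\log n$ integers $k\in(n,2n]$ have such a prime $v(k)$ dividing $u(k)$. Join distinct $k,l$ when $v(k)$ divides $u(l)$ or $v(l)$ divides $u(k)$. This graph has bounded average degree. On an independent set $I$ of size at least $c'n/\log n$, the matrix from step (4) is diagonal and invertible.
\end{proof}

\section{The polynomial growth}\label{pol-sec}

Throughout this section we assume that
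\begin{equation}\label{slow}
\text{there is no }\beta>0\text{ such that }\gamma_S(n)\geq\exp(n^\beta)\text{ for all large }n.
\end{equation}
In particular, $S$ has no free pair. Our aim is to show that $S$ has polynomial growth.

\begin{deff}
A sequence $Y(n)$ of subsets of an abelian group is \emph{small} if there is a finite set $F$ such that every element of $Y(n)$ is a sum of at most $Cn^C$ elements of $F\cup-F$. A sequence $Y(n)$ of subsets of a split group $T\times U$ is \emph{small} if $\delta(Y(n))$ is small in $T$ and $\nu(Y(n))$ is small in the additive group of matrices.
\end{deff}

\begin{claim}\label{small}
Let $Y(n)$ be small in a split group $H$.
\begin{itemize}
\item[(a)] $|Y(n)|$ is bounded by a polynomial. In positive characteristic, $\bigcup_n\nu(Y(n))$ is finite.
\item[(b)] If $f$ is a polynomial in the entries of $\nu$, then $f(Y(n))$ is small in $(\Omega,+)$.
\item[(c)] The following sequences are small: the inverses of the elements of $Y(n)$; their conjugates by a fixed matrix normalizing $H$; the products of at most $n$ elements of $Y(n)$.
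\end{itemize}
\end{claim}
\begin{proof}
For (a), count the coefficients of the elements of $F$. For (b), expand $f$ into monomials in the entries of the elements of $F$. For (c), use the formula $(1+\nu)^{-1}=\sum_{i<r}(-\nu)^i$ for $r\times r$ matrices, the invariance of the Jordan decomposition under conjugation, and Claim \ref{binomial}, respectively.
\end{proof}

The next notion lets us pass between a parametrization of $S$ and one-parameter families of short elements of $S$.

\begin{deff}
A \emph{chart} is a triple $(H,D,\Phi)$ such that:
\begin{itemize}
\item[(a)] $H$ is a split group, which is a torus if the characteristic is positive;
\item[(b)] $D$ is a dense subsemigroup of $H$ with entries in a finitely generated field;
\item[(c)] $\Phi:H\to M_d(\Omega)$ is a morphism of varieties, and for all $x,y\in D$ the matrices $\Phi(xy^k)$, $k\geq0$, lie in $S^1$ and have length $O(k+1)$.
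\end{itemize}
A sequence of subsets of $M_d(\Omega)$ is \emph{tame} if its $n$-th term is contained in $\bigcup_i\Phi_i(Y_i(n))$, for finitely many charts $(H_i,D_i,\Phi_i)$ and small sequences $Y_i(n)$ in $H_i$.
\end{deff}

Tame sequences have polynomially bounded size. A constant finite subset of $S^1$ is tame, by taking $H$ trivial. Finite unions of tame sequences are tame. So are products of two tame sequences, by means of the charts $(h,h')\mapsto\Phi(h)\Phi'(h')$ on $H\times H'$.

\begin{lemma}\label{line}
Let $(H,D,\Phi)$ be a chart and let $f=\sum_{\chi\in\Xi}\chi f_\chi$ be a non-zero regular function on $H$, with all $f_\chi\neq0$. There are $x,y\in D$ such that $u(k)=f(xy^k)$ is an exponential polynomial with the following properties.
\begin{itemize}
\item[(a)] If $f$ is not a constant multiple of a character, then $u$ satisfies the hypothesis of Proposition \ref{values}(a).
\item[(b)] If $\Xi$ contains a non-trivial character, then $u$ satisfies the hypothesis of Proposition \ref{values}(b).
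\end{itemize}
\end{lemma}
\begin{proof}
Let $M$ be the number of roots of unity in a finitely generated field containing the entries of $D$. Impose the following conditions on $(x,y)$:
\begin{itemize}
\item $f_\chi(x)\neq0$ for all $\chi\in\Xi$;
\item $f_\chi(xy)\neq f_\chi(x)$ whenever $f_\chi$ is not constant;
\item $\chi(y)^M\neq\chi'(y)^M$ for distinct $\chi,\chi'\in\Xi\cup\{1\}$.
\end{itemize}
Each condition defines a non-empty open subset of the irreducible variety $H\times H$. So some $(x,y)\in D\times D$ satisfies them all. Then $u(k)=\sum_\chi\chi(x)f_\chi(xy^k)\,\chi(y)^k$. Here $f_\chi(xy^k)$ is a polynomial in $k$ by Claim \ref{binomial}, and it is constant if $H$ is a torus. The three conditions give the assertions.
\end{proof}

We return to the notation of Section \ref{loops-sec}, for a fixed rank $r$ and component $\CC$. Let $H_\CC$ be the identity component of the closure $\overline\Gamma$ of $\Gamma$. By Lemma \ref{holonomy} and Fact \ref{groups}(b), it is split in a suitable basis of $W_0$. By Fact \ref{groups}(a), $\Sigma$ is dense in $\overline\Gamma$. So $\Sigma\cap H_\CC$ is dense in $H_\CC$, and $\Sigma$ meets every coset of $H_\CC$ in $\overline\Gamma$. Choose a transversal $R$ with $1\in R\subseteq\Sigma\cup\{1\}$.

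\begin{proposition}\label{tame-loops}
If $B_{r+1}(n)$ is tame, then $\Gamma(n)\subseteq Y(n)R$ for some small sequence $Y(n)$ in $H_\CC$.
\end{proposition}
\begin{proof}
By \eqref{E}, the sequence $E(n)$ is tame. So the short loops of weight at most $n$ form a tame sequence. We can cover it by charts $(H,D,\Phi)$ in which $\Phi$ has a right factor $q\in Q$. Then $\Phi(h)$ restricts to an endomorphism $\overline\Phi(h)$ of $W_0$. We discard the charts on which $\det\overline\Phi$ vanishes identically, as they cover no loop. Fix one of the others. If $x,y\in D$ and $\det\overline\Phi(xy^k)\neq0$, then $\Phi(xy^k)$ is a loop.

\smallskip
(1) \emph{The function $\det\overline\Phi$ is a constant multiple of a character.} Suppose not. Take $x,y$ from Lemma \ref{line}(a) and $I$ from Proposition \ref{values}(a). The products $\prod_{k\in I'}\Phi(xy^k)$, for $I'\subseteq I$, taken in increasing order of $k$, have length $O(n^2)$. Their restrictions to $W_0$ have distinct determinants. So $\gamma_S(Cn^2)\geq2^{n^\beta}$ for all large $n$, contrary to \eqref{slow}.

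\smallskip
It follows that $\overline\Phi$ maps $H$ into $\GL(W_0)$ and $D$ into $\Sigma$. By density and connectedness, $\overline\Phi(H)$ lies in a single coset of $H_\CC$ in $\overline\Gamma$. Choose $\sigma\in\Sigma$ such that $G(h)=\sigma\overline\Phi(h)$ lies in $H_\CC$ for all $h$. The diagonal entries of $G$ have no zeros. By Fact \ref{groups}(c),
\begin{equation}\label{diagonal}
\delta(G(h))=\delta(G(1))\,\psi(\delta(h))
\end{equation}
for a homomorphism $\psi$ from the torus of $H$ to that of $H_\CC$. In particular, the entries of $\nu(G(h))$ are regular functions on $H$.

\smallskip
(2) \emph{Every entry of $\nu(G(h))$ is a polynomial in the entries of $\nu(h)$.} Suppose not. Among the entries whose expansion involves a non-trivial character, choose one in position $(i,j)$ with $j-i$ least. Take $x,y$ and $u$ from Lemma \ref{line}(b) for this entry, and $I$ from Proposition \ref{values}(b). For $I'\subseteq I$, the product $g_{I'}=\prod_{k\in I'}G(xy^k)$ is the restriction of an element of $S^1$ of length $O(n^2)$. By Claim \ref{binomial},
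$$
\nu(g_{I'})_{ij}=\sum_{k\in I'}u(k)+\varepsilon_{I'}.
$$
Here $\varepsilon_{I'}$ is a sum of at most $Cn^r$ products, each of fewer than $r$ entries of the matrices $\nu(G(xy^k))$. All these entries are closer to the diagonal than $(i,j)$, so they are polynomials in the entries of $\nu(xy^k)$. By Claim \ref{small}, for $k\leq2n$ they belong to a small sequence in $(\Omega,+)$. Hence $\varepsilon_{I'}$ takes at most $Cn^C$ values. So there are at least $2^{|I|}/Cn^C$ distinct elements $g_{I'}$, again contrary to \eqref{slow}.

\smallskip
(3) By \eqref{diagonal}, step (2) and Claim \ref{small}(b), the map $G$ sends small sequences to small sequences. So the restrictions of the short loops of weight at most $n$ have the form $\sigma^{-1}g$, where $\sigma$ ranges over a fixed finite set and $g$ over a small sequence in $H_\CC$.

An element of $\Gamma(n)$ is a product of at most $n$ such elements and their inverses. Rewrite it by \eqref{rewrite}. The resulting factors in $H_\CC$ have one of the forms
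$$
(\rho\sigma^{-1}\rho'^{-1})(\rho'g\rho'^{-1})\qquad\text{or}\qquad(\rho g^{-1}\rho^{-1})(\rho\sigma\rho'^{-1}),
$$
with $\rho,\rho'\in R$. The brackets containing $\sigma$ lie in a fixed finite subset of $H_\CC$. The result follows from Claim \ref{small}(c).
\end{proof}

\begin{proof}[Proof of the Gap Theorem]
Assume \eqref{slow}. We show by downward induction on $r$ that $B_r(n)$ is tame. This is clear for $r=d+1$. Suppose that $B_{r+1}(n)$ is tame, fix a component $\CC$, and take $Y(n)$ from Proposition \ref{tame-loops}.

By Proposition \ref{product}(b), $\Gamma\cap H_\CC\subseteq\bigcup_nY(n)$. In positive characteristic, this dense subgroup of $H_\CC$ therefore has only finitely many unipotent parts, by Claim \ref{small}(a). Since $H_\CC$ is connected, it is then a torus.

For $q\in Q$ and $\rho\in R$, let $\Phi_{q,\rho}(h)=qh\rho$, viewed as a map $V\to W_0\subseteq V$. If $x=[s]$, $y=[s']$ and $\rho=[s'']$, then $\Phi_{q,\rho}(xy^k)=qs(s')^ks''$. The same holds without $s''$ when $\rho=1$. Hence $(H_\CC,\Sigma\cap H_\CC,\Phi_{q,\rho})$ is a chart. By Proposition \ref{product}(a), the $\CC$-products of weight at most $n$ lie in
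$$
\bigcup_{q\in Q,\ \rho\in R}E(n)\;\Phi_{q,\rho}(Y(3n))\;P\;E(n),
$$
which is tame. By Lemma \ref{decomposition}, $B_r(n)$ is tame.

For $r=1$ we obtain that $\gamma_S(n)\leq|B_1(n)|+1$ is bounded by a polynomial.
\end{proof}

The Main Theorem follows at once from the Alternative Theorem and the Gap Theorem.

\section{Appendix: Semigroups of almost exponential growth}

We iterate the device behind Okni\'nski's example, which is to adjoin a matrix of rank one. A similar scale of iterated logarithms occurs in Petrogradsky's work on Lie algebras \cite{Pe}.

\begin{theorem}\label{examples}
For every $d\geq3$ there is a finitely generated semigroup $S_d$ of $d\times d$ matrices, over a field of rational functions over $\Q$, which has no free pair and satisfies $\gamma_{S_d}(n)\geq\exp(c'n/L_{d-2}(n))$ for some $c'>0$ and all large $n$.
\end{theorem}
\begin{proof}
Let $S_1$ be generated by the $1\times1$ matrix $(t)$ over $\Q(t)$. Given $S_d$, take a row $v$ and a column $v'$, each made of $d+1$ new indeterminates, and put $e=v'v$. Let $S_{d+1}$ be generated by $e$ and the matrices $a\oplus1$, where $a$ runs over the generators of $S_d$. Write $\gamma_d$ for $\gamma_{S_d}$.

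For $s\in S_d^1$ we have $e(s\oplus1)e=f_se$, where
$$
f_s=v_{d+1}v'_{d+1}+\sum_{i,j\leq d}v_is_{ij}v'_j.
$$
The $f_s$ are distinct monic linear polynomials in $v_{d+1}v'_{d+1}$. So a product $f_{s_1}\cdots f_{s_m}$ determines the multiset $\{s_1,\ldots,s_m\}$. Regard $S_d^1$ as an alphabet with weight $\ell(s)+1$. Then $b_1(n)$ counts the multisets of weight at most $n$. Every element of $S_{d+1}^1$ has the form $s\oplus1$ or $f_{s_1}\cdots f_{s_m}(s\oplus1)e(s'\oplus1)$. Hence
$$
b_1(n)\leq\gamma_{d+1}(n+1),\qquad\gamma_{d+1}(n)\leq\gamma_d(n)+\gamma_d(n)^2\,b_1(n).
$$
By Proposition \ref{count} and induction, $\gamma_d$ has level $d$. So $S_d$ has no free pair.

For $d=1$ the multisets are partitions, so $\gamma_2(n)\geq\exp(c'\sqrt n)$. In general, suppose that $\gamma_d(k)\geq n^2$ with $k<n$, and put $m=\lfloor n/(k+1)\rfloor$. Counting the multisets of $m$ elements of length at most $k$, we find
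$$
\gamma_{d+1}(n+1)\geq(n^2/m)^m\geq n^m.
$$
For $d=2$ we can take $k=\lceil C\log^2n\rceil$, which gives the theorem for $S_3$. Suppose that it holds for some $d\geq3$, and take $k=\lceil CL_1(n)L_{d-1}(n)\rceil$. For large $n$ we have $k\leq L_1(n)^3$, so $L_{d-2}(k)\leq3L_{d-1}(n)$. Hence $\gamma_d(k)\geq n^2$ if $C$ is large enough. Since $m\log n\geq c'n/L_{d-1}(n)$, the theorem holds for $S_{d+1}$.
\end{proof}

\end{document}
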